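# Optimal persistency for maximally connected states, and the Schmidt measure of odd rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cluster chain of $N$ qubits is maximally connected, and its persistency of entanglement and its Schmidt measure both equal $\lfloor N/2\rfloor$. We determine how far these values can be raised while keeping maximal connectedness. The largest possible persistency is exactly $N-2$, and two-body Ising interactions attain it. With many-body phases, the Schmidt measure simultaneously reaches $N-1-\log_2N$, within two bits of the maximum over all states. For the nearest-neighbour ring of $2n+1$ qubits, we raise the lower bound on the number of product terms from $2^n+1$ to $\frac43\,2^n$, and asymptotically to $\frac{48}{35}\,2^n$. The known upper bound is $\frac32\,2^n$.

---

Multi-particle entanglement can be judged by what local measurements extract from a state, and by how many such measurements it survives. Briegel and Raussendorf [1] formalized these two aspects as maximal connectedness and persistency. They proved that the cluster chain is maximally connected, with persistency and Schmidt measure [2] equal to $\lfloor N/2\rfloor$. They also noted that the W state has persistency $N-1$ but is not maximally connected. This leaves open how much entanglement is compatible with maximal connectedness.

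Later work has concentrated on graph states [3], which are maximally connected whenever the graph is connected. Almost all of them have geometric entanglement $N-O(\sqrt N\log N)$ [4], and this bounds the persistency from below. If only Pauli measurements are allowed, the value $N-O(\sqrt N)$ is known [5]. By Ramsey's theorem, graph states always stay $\Omega(\log N)$ below $N$, since a clique or an independent set is disentangled by at most one measurement. For the Schmidt measure, the standard lower bound is a bipartite Schmidt rank, which cannot give more than $\lfloor N/2\rfloor$. Schatzki, Ma, Solomonik and Chitambar [6] went beyond it by one term: they showed that the ring of $2n+1$ qubits needs between $2^n+1$ and $3\cdot2^{n-1}$ product terms. These are the best earlier results known to us.

Here we first give a family of maximally connected states whose persistency is optimal and whose Schmidt measure is optimal up to two bits. We then return to nearest-neighbour interactions and close most of the gap left in [6].

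Consider $N\ge3$ qubits labelled $0,\dots,N-1$. Let $X,Y,Z$ be the Pauli operators and $|\pm\rangle$ the eigenvectors of $X$. For a bit string $y$, let $p(y)$ be its parity. To each real function $\theta$ on $\{0,1\}^{N-1}$ we associate the state

$$
|\Psi_\theta\rangle=2^{-(N-1)/2}\sum_{y} e^{i\theta(y)}\,|p(y)\rangle_0\,|y\rangle_{1\dots N-1}. \tag{1}
$$

It is a phase state [7] restricted to the strings of even parity, so every qubit can play the role of qubit 0. Up to a Hadamard gate on qubit 0, it arises from $|+\rangle^{\otimes N}$ by a diagonal interaction. One couples qubit 0 to every other qubit by a controlled-$Z$ gate and imprints the phase $\theta$.

An important special case is

$$
\theta(y)=\varepsilon\sum_{1\le a<b\le N-1}J_{ab}\,(-1)^{y_a+y_b}. \tag{2}
$$

All interactions are then of two-body Ising type, and (1) is locally equivalent to a weighted graph state [8]. We call $J$ *decaying* if all $J_{ab}$ are positive and $J_{ab}>J_{cd}$ whenever $|a-b|<|c-d|$. Every power law $J_{ab}=|a-b|^{-\alpha}$ with $\alpha>0$ is an example.

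We use the notions of [1]. A local measurement is a von Neumann measurement of one qubit. The qubit and the basis may depend on earlier outcomes. Bell states are understood up to local unitaries.

**Definition 1.** A state is *maximally connected* if, for every pair of qubits, some sequence of local measurements on the others leaves the pair in a Bell state for all outcomes.

**Definition 2.** The *persistency* $P_e$ is the least number of local measurements that leaves a product state for all outcomes.

The *rank* of a state is the least number of product vectors that sum to it. The Schmidt measure $P_S$ is the binary logarithm of the rank. "Almost every" refers to Lebesgue measure.

We prove the following properties for every $N\ge3$.

**(i)** The state $|\Psi_\theta\rangle$ is maximally connected for every $\theta$.

**(ii)** For almost every $\theta$, its persistency is $N-2$. No maximally connected state has a larger persistency.

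**(iii)** For almost every $\theta$, its Schmidt measure is at least $N-1-\log_2N$. No state of $N$ qubits has a Schmidt measure above $N+1-\log_2N$.

**(iv)** For every decaying $J$ and all sufficiently small $\varepsilon>0$, the two-body state (2) has persistency $N-2$. For almost every decaying $J$, it also has $P_S\ge\lfloor N/2\rfloor$ for all sufficiently small $\varepsilon>0$.

We begin with property (i). Choose any two qubits and measure $Z$ on all the others. The outcomes fix the parity of the chosen pair. The pair is therefore left in an equal-weight superposition of $|00\rangle$ and $|11\rangle$, or of $|01\rangle$ and $|10\rangle$. Both are Bell states.

Next we prove property (iii) by a standard dimension count. A nonzero polynomial on $\mathbb C^m$ vanishes only on a null subset of the torus $|z_1|=\dots=|z_m|=1$. Hence an algebraic set of complex dimension less than $m$ meets the torus in a null set.

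Contracting qubit 0 with $\langle+|$ cannot increase the rank, and it gives a multiple of $\sum_y e^{i\theta(y)}|y\rangle$. The product vectors of $N-1$ qubits form a variety of dimension $N$. Sums of $r$ of them thus lie in an algebraic set of dimension at most $rN$. For almost every $\theta$, the rank $r$ must therefore satisfy $rN\ge2^{N-1}$. This is the lower bound.

For the upper bound we use two published theorems. The generic rank of $N$ qubits is $\lceil 2^N/(N+1)\rceil$ [9], and the maximal rank is at most twice the generic rank [10]. For $N\ge3$ we have $\lceil 2^N/(N+1)\rceil\le2^N/N$. Every state therefore has rank at most $2^{N+1}/N$.

We turn to property (ii), starting with the upper bound. Take any maximally connected state and a protocol that leaves qubits $j,k$ in a Bell state. We may extend the protocol so that it measures all $N-2$ other qubits. Stop it just before its last measurement, which acts on some qubit $l$ in a basis $|e_0\rangle,|e_1\rangle$. Both outcomes would give Bell states, so the three remaining qubits are in a state

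$$
\sum_{b=0,1}c_b\,|e_b\rangle_l\,(U_b\otimes 1)\big(|00\rangle+|11\rangle\big)_{jk}
$$

with unitaries $U_0,U_1$.

Let $|f_0\rangle,|f_1\rangle$ be an orthonormal eigenbasis of $U_0^\dagger U_1$, with eigenvalues $\omega_0,\omega_1$. Since $|00\rangle+|11\rangle=\sum_s|f_s\rangle|\bar f_s\rangle$, where the bar denotes complex conjugation, the state equals

$$
\sum_{s=0,1}\big(c_0|e_0\rangle+\omega_sc_1|e_1\rangle\big)_l\;\big(U_0|f_s\rangle\big)_j\;|\bar f_s\rangle_k .
$$

Measuring qubit $k$ in the basis $|\bar f_s\rangle$ leaves a product state. We have used $N-2$ measurements in total, so $P_e\le N-2$.

For the lower bound, let $\mathcal B_N$ be the set of $\theta$ for which $N-3$ measurements suffice. We show by induction that $\mathcal B_N$ is null. The set $\mathcal B_3$ is empty, because the state is entangled by (i). Let $N\ge4$. We may assume that every branch of the protocol measures exactly $N-3$ distinct qubits. There are finitely many choices for the first of them, and by the symmetry of (1) it suffices to treat qubit 0.

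If qubit 0 is measured in the $Z$ basis, the outcome 0 leaves a state of the form (1) on $N-1$ qubits. Its phases are half of the original ones, and they must lie in $\mathcal B_{N-1}$. By induction, this happens only for a null set of $\theta$.

In any other basis, an outcome is proportional to $\langle0|+\lambda\langle1|$ with $\lambda\ne0$. It leaves the vector

$$
\sum_y\lambda^{p(y)}e^{i\theta(y)}|y\rangle .
$$

The remaining $t=N-4$ measurements expand this vector into $2^t$ terms, one for each branch. Each term is the tensor product of the observed basis vectors with a product vector of three qubits.

We count the complex parameters of such an expansion. The decision tree has $2^t-1$ nodes. Each node carries two basis vectors, with one parameter each up to scale. Each product vector of three qubits has four parameters. Including $\lambda$, the vector $(e^{i\theta(y)})_y$ lies in an algebraic set of dimension at most

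$$
1+2(2^t-1)+4\cdot2^t<8\cdot2^t=2^{N-1}.
$$

There are only finitely many ways to assign qubits to the nodes. Hence $\mathcal B_N$ is null, which proves (ii).

Property (iv) needs a different argument, because (2) has too few parameters for a dimension count. Set $J_{0a}=0$ and $J_{ba}=J_{ab}$. Up to normalization, the state is

$$
e^{i\varepsilon H}\big(|+\rangle^{\otimes N}+|-\rangle^{\otimes N}\big),\qquad H=\sum_{a<b}J_{ab}Z_aZ_b .
$$

The case $N=3$ follows from (i) and (ii). Let $N\ge4$, and suppose that $N-3$ measurements disentangle the state for a sequence of positive values $\varepsilon\to0$.

At each measurement, follow an outcome $\langle m_a|$ with $|\langle m_a|+\rangle|^2\ge\frac12$. Then $t_a=\langle m_a|-\rangle/\langle m_a|+\rangle$ satisfies $|t_a|\le1$. Let $M$ be the set of qubits measured in this branch, and let $j,k,l$ be the other three.

Divide the resulting vector by $\prod_{a\in M}\langle m_a|+\rangle$ and expand it in the $X$ basis. Write $\phi_U$ for the coefficient of the basis vector that has $|-\rangle$ exactly on the subset $U\subseteq\{j,k,l\}$. Since $Z$ exchanges $|+\rangle$ and $|-\rangle$, expansion in $\varepsilon$ gives

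$$
\phi_\emptyset=1+O(\varepsilon),\qquad \phi_j=O(\varepsilon),\qquad \phi_{jkl}=\prod_{a\in M}t_a+O(\varepsilon),
$$

$$
\phi_{jk}=i\varepsilon\Big(J_{jk}+\sum_{a\in M}J_{la}\prod_{b\in M\setminus\{a\}}t_b\Big)+O(\varepsilon^2).
$$

The same formulas hold for all permutations of $j,k,l$. The error terms are uniform over the protocols because $|t_a|\le1$.

A product vector obeys $\phi_\emptyset\phi_{jk}=\phi_j\phi_k$ and $\phi_\emptyset^2\phi_{jkl}=\phi_j\phi_k\phi_l$. Pass to a subsequence on which $M$ is fixed and all $t_a$ converge. In the limit, the second relation shows that $t_a=0$ for some $a\in M$. Only this $a$ can then contribute to the sum in $\phi_{jk}$. With $\sigma=-\prod_{b\in M\setminus\{a\}}t_b$, the first relation and its permutations become

$$
J_{jk}=\sigma J_{la},\qquad J_{jl}=\sigma J_{ka},\qquad J_{kl}=\sigma J_{ja}. \tag{3}
$$

If one of the three qubits is qubit 0, say $l=0$, then (3) gives $J_{jk}=0$, which is false. Otherwise the left sides are positive, so $a\ne0$ and $\sigma>0$. Order the qubits as $j<k<l$. Then $J_{jl}$ is smaller than both $J_{jk}$ and $J_{kl}$. By (3), $J_{ka}$ is smaller than both $J_{la}$ and $J_{ja}$. However, $|k-a|<\max(|j-a|,|l-a|)$, so $J_{ka}$ exceeds one of them. This contradiction gives $P_e\ge N-2$ for small $\varepsilon$, and equality follows from (i) and (ii).

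For the Schmidt measure in (iv), consider the coefficient matrix between the odd-numbered and the even-numbered qubits. Its entries are analytic in the variables $\varepsilon J_{ab}$. Set these variables to $\pi/4$ on the pairs $(1,2),(3,4),\dots$ and to zero elsewhere. Then $e^{i\varepsilon H}$ maps each of $|\pm\rangle^{\otimes N}$ to Bell states on these pairs, while the unpaired qubits stay in $|\pm\rangle$.

For odd $N$, only qubit 0 is unpaired, and contracting it with $\langle+|$ shows that the matrix has full rank. For even $N$, the unpaired qubits $0$ and $N-1$ lie on opposite sides, and the matrix consists of two invertible diagonal blocks. In both cases some minor of size $2^{\lfloor N/2\rfloor}$ is a nonzero analytic function. Its lowest homogeneous Taylor term is nonzero at almost every $J$. For such $J$, the minor does not vanish for small $\varepsilon>0$. This completes the proof of (iv).

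Property (ii) shows that the failure of the W state to be maximally connected is unavoidable: no state with $P_e=N-1$ is maximally connected when $N\ge3$. The price of connectedness is exactly one measurement, and by (iii) it is at most two bits of Schmidt measure.

The rest of this paper concerns the nearest-neighbour model of [1] with periodic boundary conditions. Let $N=2n+1\ge5$. Up to local unitaries, the state at interaction phase $\pi$ is the ring state $|R_N\rangle$, stabilized by

$$
K_a=Z_{a-1}X_aZ_{a+1},\qquad a\in\mathbb Z_N .
$$

The upper bound of [6] comes from writing one controlled-$Z$ gate as $1-2|11\rangle\langle11|$. This splits the ring into an open chain of rank $2^n$ and a shorter one of rank $2^{n-1}$. We prove the following lower bound.

**(v)** For every $n\ge2$,

$$
\operatorname{rank}|R_{2n+1}\rangle\ \ge\ \frac{3\cdot2^{n-1}}{1+\eta_n},\qquad \eta_n=\frac{3n^2}{16(n-1)(2n+1)} . \tag{4}
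$$

The numbers $\eta_n$ decrease to $3/32$, and $\eta_3<1/8$. For $n=2$, integrality turns (4) into the bound 6. Hence the rank is at least $\frac43\,2^n$ for all $n\ge2$, and at least $(\frac{48}{35}-o(1))\,2^n$ as $n\to\infty$. In particular, $|P_S-N/2|<0.085$ for every odd ring with $N\ge5$. For $N=9$ and $N=11$, the lower bounds 17 and 33 of [6] become 22 and 44, against upper bounds 24 and 48.

The proof applies Sylvester's rank inequality to a slice of the state, a classical device in the theory of tensor rank [11]. The alternating cut used below also appears in [6]. The additional steps are a bound on the terms that the slice removes, and an average over many cuts.

**Lemma.** Partition the ring into one qubit $v$ and two sets $S,S'$ of $n$ qubits. Assume that:

(a) no stabilizer element other than the identity is supported in $S$;

(b) $P_v\gamma$ and $P_v\gamma'$ stabilize $|R_N\rangle$, where $P$ is a signed Pauli operator and $\gamma,\gamma'$ are signed Pauli strings on $S$ and $S'$;

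(c) $\gamma$ acts as $X$ on a qubit $w$, and $\gamma'$ acts as $X$ on a qubit $w'$.

Consider an expansion of $|R_N\rangle$ into $r$ nonzero product terms. Let $A$ be the set of terms whose factor at $v$ is a $+1$ eigenvector of $P$, and put $k=|A|$. Let $s$ and $s'$ count the terms in $A$ whose factor at $w$, respectively $w'$, is an eigenvector of $X$. Then

$$
r\ge3\cdot2^{n-1}-\tfrac13(k+s+s'). \tag{5}
$$

To prove the lemma, put $h=2^{n-1}$ and write

$$
|R_N\rangle=|p_+\rangle_v|\psi_+\rangle+|p_-\rangle_v|\psi_-\rangle=\sum_{j=1}^r|q_j\rangle_v|u_j\rangle_S|u'_j\rangle_{S'},
$$

where $P|p_\pm\rangle=\pm|p_\pm\rangle$. By (b), $\gamma|\psi_\pm\rangle=\gamma'|\psi_\pm\rangle=\pm|\psi_\pm\rangle$. All eigenspaces of $\gamma$ and $\gamma'$ have dimension $h$. By (a), the reduced state on $S$ is maximally mixed [3]. Thus each $|\psi_\pm\rangle$ has Schmidt rank $h$ and fills the corresponding eigenspace on both sides. In particular, the $|u_j\rangle$ span the state space of $S$, and the $|u'_j\rangle$ span that of $S'$.

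For a linear functional $c$ on the state space of $S$, write $c(j)$ for its value on $|u_j\rangle$. Let $\mathcal K$ be the space of functionals with $c(j)=0$ for all $j\notin A$, and let $\kappa=\dim\mathcal K$. Define $\mathcal K'$ and $\kappa'$ in the same way on $S'$. We have

$$
|\psi_-\rangle=\sum_{j\notin A}\langle p_-|q_j\rangle\,|u_j\rangle|u'_j\rangle ,
$$

and all $r-k$ coefficients are nonzero. The two families of vectors in this sum have ranks $2h-\kappa$ and $2h-\kappa'$. Sylvester's inequality gives $h\ge(2h-\kappa)+(2h-\kappa')-(r-k)$, that is,

$$
r\ge3h+k-\kappa-\kappa'. \tag{6}
$$

It remains to bound $\kappa+\kappa'$. Call $c$ *even* or *odd* if $c\gamma=c$ or $c\gamma=-c$. Let $E$ be the dimension of the space of vectors $(c(j))_{j\in A}$ with $c$ even, and let $O$ be the same dimension with $c$ odd. Define $E'$ and $O'$ likewise on $S'$.

Every $c\in\mathcal K$ annihilates $|\psi_-\rangle$ and is therefore even. It is determined by its values on $A$, because the $|u_j\rangle$ span. Hence $\kappa\le E$.

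Applying $c\in\mathcal K$ to $|\psi_+\rangle$ gives $\sum_{j\in A}\langle p_+|q_j\rangle\,c(j)\,|u'_j\rangle$, which lies in the $+1$ eigenspace of $\gamma'$. Every odd functional $c'$ on $S'$ thus satisfies

$$
\sum_{j\in A}\langle p_+|q_j\rangle\,c(j)\,c'(j)=0 .
$$

The weights are nonzero, so this is orthogonality for a nondegenerate bilinear form on $\mathbb C^k$. Together with the same argument for $\mathcal K'$, we obtain

$$
\kappa\le E,\qquad\kappa'\le E',\qquad\kappa+O'\le k,\qquad\kappa'+O\le k. \tag{7}
$$

We now compare $E$ with $O$. Write $\gamma=X_w\otimes\tilde\gamma$, and let $F_\pm$ be the spaces of functionals on $S\setminus\{w\}$ with $c\tilde\gamma=\pm c$. The even and odd functionals form the spaces

$$
\langle+|\otimes F_++\langle-|\otimes F_-\qquad\text{and}\qquad\langle+|\otimes F_-+\langle-|\otimes F_+ ,
$$

respectively. Let $A^\circ$ consist of the $k-s$ terms in $A$ whose factor at $w$ is not an eigenvector of $X$. Let $d_\pm$ be the dimension of the space of value vectors of $F_\pm$ on $A^\circ$. Neither $\langle+|$ nor $\langle-|$ vanishes on a term of $A^\circ$, so tensoring with them preserves these dimensions. It follows that $O\ge\max(d_+,d_-)$ and $E\le s+d_++d_-$. Hence $E\le s+2O$, and similarly $E'\le s'+2O'$.

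Combining this with (7) gives

$$
\kappa\le s+2(k-\kappa'),\qquad\kappa'\le s'+2(k-\kappa).
$$

Their sum is $3(\kappa+\kappa')\le4k+s+s'$. Inserting it into (6) proves the lemma.

We apply the lemma to two families of cuts, each indexed by $i=1,\dots,n-1$. By rotation symmetry, it suffices to describe them for $v=0$.

In the first family, $S=\{1,3,\dots,2n-1\}$ and $S'=\{2,4,\dots,2n\}$. The products

$$
K_0K_1K_3\cdots K_{2n-1}=\pm Y_0\,Y_1X_3\cdots X_{2n-1},
$$

$$
K_0K_2K_4\cdots K_{2n}=\pm Y_0\,X_2\cdots X_{2n-2}Y_{2n}
$$

give (b) with $P=Y$. We choose $w=2i+1$ and $w'=2i$.

In the second family, we take the same two sets and exchange the qubits $2i$ and $2i+1$. The products

$$
K_1K_3\cdots K_{2i-1}=Z_0\,X_1X_3\cdots X_{2i-1}Z_{2i},
$$

$$
K_{2i+2}K_{2i+4}\cdots K_{2n}=Z_0\,Z_{2i+1}X_{2i+2}\cdots X_{2n}
$$

give (b) with $P=Z$. We choose $w=2i-1$ and $w'=2i+2$.

To check (a), suppose that $\prod_{a\in U}K_a$ is supported in $S$. Then $U\subseteq S$, and every qubit outside $S$ has an even number of neighbours in $U$. In the first family, this condition at the qubits $0,2,\dots,2n-2$ successively excludes $1,3,\dots,2n-1$ from $U$. In the second family:

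- the qubits $0,2,\dots,2i-2$ exclude $1,3,\dots,2i-1$;
- the qubit $2i+1$ excludes $2i$;
- the qubits $2i+2,\dots,2n-2$ exclude $2i+3,\dots,2n-1$.

Thus $U$ is empty in both cases.

Replacing $(P,\gamma,\gamma')$ by $(-P,-\gamma,-\gamma')$ preserves the hypotheses. We therefore have $4N(n-1)$ instances of (5), one for each $v$, each $P\in\{\pm Y,\pm Z\}$ and each $i$. For fixed $v$ and $P$, the $2(n-1)$ qubits that occur as $w$ or $w'$ are all distinct.

Consider one product term, and suppose that $x$ of its factors are eigenvectors of $X$. The term belongs to $A$ for at most $N-x$ pairs $(v,P)$. For each such pair, summing over $i$ shows that it contributes $n-1$ to the total of $k$ and at most $x$ to the total of $s+s'$. Its contribution to the sum of $k+s+s'$ over all instances is therefore at most

$$
(N-x)(n-1+x)\le\tfrac14(N+n-1)^2=\tfrac94n^2 .
$$

Averaging (5) over all instances gives

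$$
r\ge3\cdot2^{n-1}-\frac13\cdot\frac{9n^2/4}{4N(n-1)}\,r=3\cdot2^{n-1}-\eta_nr .
$$

This proves (v).

The lemma also restricts any expansion shorter than that of [6]. If one eigenvector of $Y$ is absent at even a single qubit, then $A$ is empty for one cut, and $r\ge3\cdot2^{n-1}$. This applies to every expansion into real product vectors, so the upper bound is exact over the reals.

These results have limits. The bound in (iii) is not constructive, and it uses many-body phases. In (iv), we have not estimated the range of $\varepsilon$, and the entanglement that persists may be weak. For the ring, we have not determined the complex rank for general $n$: the ratio of the upper to the lower bound falls asymptotically from $3/2$ to $35/32$, but not to 1.

To summarize, the largest persistency of a maximally connected state of $N$ qubits is $N-2$, and the largest Schmidt measure is $N-\log_2N$ up to one bit in either direction. A single family of states attains both, and two-body Ising couplings suffice for the persistency. In the nearest-neighbour model, closing an odd chain into a ring increases the number of product terms by a factor between $4/3$ and $3/2$.
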